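# Fractal dimensions of noise-induced strange nonchaotic attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that noise creates strange nonchaotic attractors in every periodic window of the logistic map beyond the accumulation of period doubling. The attractor is a graph over the phase of the noise. Under an explicit condition on the noise bound, and whenever the Lyapunov exponent is negative, almost every snapshot has box dimension 2, information dimension 1, and Rényi dimensions $d_q$ strictly between 1 and 2 for all small $q>0$. For weak noise in a primary window we find the whole spectrum, $d_q\to1+(\Delta-q)_+/(1-q)$, where $\Delta$ is the Hausdorff dimension of the chaotic saddle.

---

Strange nonchaotic attractors (SNAs), introduced by Grebogi *et al.* [1], combine irregular geometry with the absence of a positive Lyapunov exponent. The standard example is a discontinuous graph over the phase of a quasiperiodic drive. Such graphs were predicted to have box dimension 2 and information dimension 1 [2], and this has been proved for several classes of maps [3].

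Wang, Zhan, Lai and Lai [4] proposed that noise can replace the quasiperiodic drive. Building on work on noise-induced chaos [5], they simulated periodic windows in which noise connects the attracting cycle to a chaotic saddle. They reported fractional dimensions while the exponent was still negative. Later work describes this regime differently. A negative exponent generally makes snapshots atomic [6] and, under a contractibility condition, synchronizes orbits [7]. Accordingly, numerical studies of the logistic map find a nonuniformly attracting random *point* [8, 9]. The rigorous theory of the two-point motion, developed for diffusions [10] and for circle maps without critical points [11], also gives synchronization in this regime. To our knowledge, a noninteger dimension has not been proved for these attractors.

Our starting point is that a classical SNA is also a single point when the phase of its drive is fixed. Its geometry appears only as the phase varies. Gaussian noise has a phase too, and we compute the dimensions of the graph over this phase for one frozen realization of the noise. The synchronization statement below is a quantitative form of known results [6, 7], while the dimension statements are new. We borrow the moment Lyapunov exponent from Refs. [10–12], snapshot dimensions from Ref. [13], and the second moment method of projection theory from Ref. [14].

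The substitution $x=a(X-\frac12)$ turns the noisy logistic map $X\mapsto aX(1-X)$ into
$$x_n=f(x_{n-1})+\eta_n,\qquad f(x)=c-x^2,\qquad c=a(a-2)/4. \tag{1}$$
We take $1.4\le c<2$, which includes every $a<4$ beyond the accumulation of period doubling. Unbounded Gaussian noise sends orbits to $-\infty$ [9], so a cutoff is needed. Let the $\eta_n$ be independent, with a density $k$ that is continuous and positive on $[-b,b]$ and zero outside. Put
$$M=[c-(c+b)^2-b,\ c+b],\qquad J=[0,\ c-b].$$
We call $b>0$ *admissible* if:

- **(A1)** $1.55<c+b\le\sqrt{2c}$;
- **(A2)** $(c-b)^2\ge c+b$;
- **(A3)** for some $N_0$, any point of $M$ can be sent to any other in exactly $N_0$ steps by noise values in $[-b,b]$.

By (A1), $f(M)+[-b,b]=M$ and $|f'|<4$ on $M$. By (A2), $f(J)\supset[-b,c]$, so
$$f(J)+\eta\supset J\qquad\text{for all }|\eta|\le b. \tag{2}$$
Condition (A3) says that the noise can connect the bands of a window.

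**Lemma 1.** *For every $c\in[1.4,2)$, the admissible $b$ include an interval.*

*Proof.* Let $X_n$ be the interval reachable from $x\in M$ in $n$ steps, so that $X_{n+1}=f(X_n)+[-b,b]$. If $X_n$ contains $[0,v]$ or $[-v,0]$ with $v^2\ge c-b$, then $X_{n+1}\supset[0,c+b]$ and $X_{n+2}=M$.

Let $b^*$ be the largest $b$ satisfying (A2) and the upper bound in (A1). We first show that for $b=b^*$ every $x$ has $X_n=M$ eventually. There are two cases.

If $c+b=\sqrt{2c}=:\beta$, then $\beta>1.55$ and $M=[-\beta,\beta]$. The Chebyshev map $T(x)=\beta-2x^2/\beta$ satisfies $|T-f|\le b$ on $M$, so $X_{n+1}\supset T(X_n)$. Every nondegenerate interval eventually covers $M$ under $T$.

Otherwise $y=c-b$ satisfies $y^2=c+b$. Then $y^2+y\ge2.8$, so $y>1.246$, $c+b>1.55$ and $2b>0.3$. While $0\notin X_n$ we have $|X_{n+1}|\ge|X_n|^2+2b\ge|X_n|+0.05$. Hence some $X_n$ contains $0$. Then $X_{n+1}\supset[y,y^2]$ and $X_{n+2}\supset[y-y^4,0]$. Since $(y^4-y)^2\ge y$, we get $X_{n+4}=M$.

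The endpoints of $X_n$ are continuous in $(x,b)$, and $[0,\sqrt c]$ is interior to $M$. By compactness, for all $b$ slightly below $b^*$ and all $x$, some $X_n$ with bounded $n$ contains $[0,\sqrt c]$. This gives (A3). ∎

For example, at the value $a=3.8008$ of Ref. [4], $b=0.13$ is admissible. Since $2b>\frac14$, some $X_n$ with bounded $n$ contains $0$, and then $X_{n+3}\supset[0,1.4]$.

Fix an admissible $b$. The chain (1) on $M$ is strong Feller and, by (A3), irreducible. It therefore has a unique stationary law $\nu$, with full support and density at most $\max k$. Define
$$\lambda=\int\ln|f'|\,d\nu,\qquad \Lambda(p)=\lim_{n\to\infty}\frac1n\ln\sup_{x_0\in M}\mathbb E\prod_{j=1}^n|f'(x_j)|^p .$$
The limit exists by submultiplicativity. Let $\gamma=\sup\{p\in(0,1]:\Lambda(p)<0\}$.

To introduce the phase, let $\Phi$ be the increasing map that carries the standard normal law to $k$. Its derivative is continuous, positive and bounded. With independent standard normal variables $u_n,v_n$, $n\in\mathbb Z$, set
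$$\zeta_n(\theta)=u_n\cos\theta+v_n\sin\theta,\qquad \eta_n(\theta)=\Phi(\zeta_n(\theta)),\qquad\theta\in\mathbb T=\mathbb R/2\pi\mathbb Z. \tag{3}$$
At every fixed $\theta$ this is exactly the noise of Eq. (1). On $\mathbb T\times M$ we obtain a random map with Lyapunov exponents $0$ and $\lambda$. Letting $\theta$ rotate at a constant rate gives an equivalent system, because the law of $(u_n,v_n)$ is rotation invariant.

When $\lambda<0$, an orbit started in the remote past converges at time $0$ to a point $\varphi(\theta)$, as shown below. The *snapshot* $m$ is the image of $d\theta/2\pi$ under $\theta\mapsto(\theta,\varphi(\theta))$. For $0<q<1$ its (upper) Rényi dimension is
$$d_q=\limsup_{\varepsilon\to0}\frac{\ln Z_q(\varepsilon)}{(1-q)\ln(1/\varepsilon)},\qquad Z_q(\varepsilon)=\sum_Q m(Q)^q,$$
where $Q$ runs over a grid of squares of side $\varepsilon$.

**Theorem 1.** *Let $b$ be admissible and $\lambda<0$. Then $\gamma>0$, and:*

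*(i) At each phase there is a stationary orbit $x_n^*$, with $x_0^*=\varphi(\theta)$. Any given initial point is almost surely attracted to it exponentially.*

*(ii) Almost surely the support of $m$ contains $\mathbb T\times J$. It has box dimension 2, and $\varphi$ is discontinuous at every phase, even after modification on a null set.*

*(iii) Each $d_q$ is almost surely constant. There is $s>0$ such that for all $0<q<1$,*
$$1+\frac{(s-q)_+}{1-q}\ \le\ d_q\ \le\ 1+\frac{(1-\gamma-q)_+}{1-q}. \tag{4}$$
*In particular $1<d_q<2$ for $0<q<s$. The information dimension of $m$ is 1.*

Now suppose that $f$ has a hyperbolic attracting cycle. Let $x_-<0<x_+$ be the fixed points of $f$. The *saddle* $K$ is the set of real points whose orbits are bounded and do not converge to the cycle. Let $K_0\subset K$ be the closure of the set of iterated preimages of $x_+$. Write $\Delta=\dim_HK$ and $\Delta_0=\dim_HK_0$. We call $c$ *primary* if the cycle has period at least 3 and $f$ is not renormalizable with a smaller period. The period-8 example of Ref. [4] is of this kind.

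**Theorem 2.** *Let $f$ have a hyperbolic attracting cycle, fix an admissible $b$, and let $k(t)\propto e^{-t^2/2D^2}$ on $[-b,b]$. There is $D_0>0$ such that $\lambda<0$, and Theorem 1 applies, for all $0<D<D_0$. For $0<q<1$,*
$$1+\frac{(\Delta_0-q)_+}{1-q}\le\liminf_{D\to0}d_q\le\limsup_{D\to0}d_q\le1+\frac{(\Delta-q)_+}{1-q}. \tag{5}$$
*If $c$ is primary, then $0<\Delta_0=\Delta<1$, and so*
$$\lim_{D\to0}d_q=1+\frac{(\Delta-q)_+}{1-q}. \tag{6}$$

Below, $C$ and $\kappa$ denote large and small positive constants. They may change from line to line but never depend on $n$ or $\varepsilon$.

We first establish that the attractor is nonchaotic.

**Lemma 2.** *We have $\lambda<0$ if and only if $\Lambda(p)<0$ for some $p\in(0,1]$. For any such $p$, two orbits driven by the same noise satisfy*
$$\mathbb E|x_n-x_n'|^p\le Ce^{-\kappa n} \tag{7}$$
*uniformly in their initial points.*

*Proof.* Jensen's inequality gives $p\lambda\le\Lambda(p)$. Conversely, let $\lambda<0$ and $S=\sum_{j=1}^n\ln|f'(x_j)|$. The function $x_0\mapsto\mathbb E\ln|f'(x_1)|$ is continuous. By uniqueness of $\nu$, $\mathbb ES/n\to\lambda$ uniformly in $x_0$. Fix $n$ with $\mathbb ES\le-1$ for all $x_0$. As $S$ is bounded above and $\mathbb ES^2\le C$, we have $\mathbb Ee^{pS}\le1-p+Cp^2<1$ for small $p$. Hence $\Lambda(p)<0$.

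Now let $\Lambda(p)<0$. Choose $N\ge N_0$ such that $L_N=|\partial x_N/\partial x_0|$ satisfies $\mathbb EL_N^p\le\frac14$ for all $x_0$. For $r_n=|x_n-x_n'|$, Taylor's formula gives $r_N\le(L_N+Cr_0)r_0$. Thus there is $r_*>0$ such that
$$\mathbb Er_N^p\le r_0^p/2\qquad\text{when }r_0\le r_*. \tag{8}$$

For an arbitrary pair, (A3) provides a noise word that sends $x_N$ to $\max M$, making $x_N\ge x_N'$. Another word sends $x_N$ to $\min M$, making $x_N\le x_N'$. Since $[-b,b]^N$ is connected, some word gives $r_N=0$. By uniform continuity in the word, $r_N^p\le r_*^p/2$ with probability at least $\kappa$.

The function $V(r)=\min(r,r_*)^p$ therefore satisfies $\mathbb EV(r_N)\le(1-\kappa/2)V(r_0)$ for every pair. Iteration proves (7). ∎

Let $\varphi_n(\theta)$ be the state at time $0$ of the orbit started from a fixed point $x\in M$ at time $-n$. By (7), $\mathbb E|\varphi_{n+1}-\varphi_n|^p\le Ce^{-\kappa n}$. So $\varphi_n$ converges almost surely to a limit $\varphi$ that does not depend on $x$, and
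$$\mathbb E|\varphi-\varphi_n|^p\le Ce^{-\kappa n}. \tag{9}$$
The same limit at other times defines the orbit $x_n^*$. It has law $\nu$ and depends only on the noise up to time $n$. Now (7) and the Borel–Cantelli lemma prove (i). By Fubini's theorem, $m$ is almost surely well defined.

We next show that the dimensions are not random. Since $(y+z)^q\le y^q+z^q$, a Lipschitz map increases $Z_q$ by at most a bounded factor, and so does a change of $\varepsilon$ by a bounded factor. The snapshot at time $1$ is a Lipschitz image of the one at time $0$. Hence $d_q$ cannot increase under the shift of the noise. The shift is measure preserving and ergodic, so $d_q$ is almost surely constant. Also $m(Q)\le\varepsilon$, which gives $d_q\ge1$.

For the upper bound in (4), take $p$, $N$, $r_*$ and $V$ from Lemma 2. Fix an arc of length $\varepsilon$ and a phase $\theta_0$ in it. Start all its phases from $x$ at time $-n$, where $N$ divides $n$. Let $o_j$ be the supremum of $|x_j(\theta)-x_j(\theta_0)|$ over the arc. Since $\Phi$ is Lipschitz,
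$$o_{j+N}\le(L_N+Co_j)\,o_j+C\varepsilon\sum_{i=j+1}^{j+N}(|u_i|+|v_i|),$$
with $L_N$ evaluated along the orbit of $\theta_0$. As in (8), when $o_j\le r_*$ the conditional mean of $o_{j+N}^p$ is at most $o_j^p+C\varepsilon^p$. When $o_j>r_*$, the function $V$ is already maximal. Thus $\mathbb EV(o_{j+N})\le\mathbb EV(o_j)+C\varepsilon^p$, and
$$\mathbb Eo_0^p\le Cn\varepsilon^p. \tag{10}$$

By (9), we can choose $n=O(\ln(1/\varepsilon))$ so that the phases with $|\varphi-\varphi_n|>\varepsilon$ have mean measure at most $\varepsilon^{2/q}$. There are $O(\varepsilon^{-2})$ squares, so by Jensen's inequality these phases contribute $O(1)$ to $\mathbb EZ_q$.

In each column of the grid, the remaining mass is at most $\varepsilon$ and lies in at most $C(1+o_0/\varepsilon)$ squares. It contributes at most $C\varepsilon^q(1+o_0/\varepsilon)^{1-q}$. Using (10) and $o_0\le|M|$, we obtain
$$\mathbb EZ_q(\varepsilon)\le C\ln(1/\varepsilon)\,\varepsilon^{\,q-1-(1-p-q)_+}.$$
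Apply Markov's inequality and Borel–Cantelli along $\varepsilon=2^{-j}$, and let $p\to\gamma$. This gives the upper bound in (4).

The Shannon entropy of the grid partition lies between $\ln(1/\varepsilon)$ and $\ln Z_q/(1-q)$. Taking $q>1-\gamma$ shows that the information dimension is 1.

The lower bound comes from a horseshoe that survives every noise sequence. For a noise word $w$, let $G_w$ be the corresponding composition of maps (1). By a *horseshoe* we mean a word $\bar w\in(-b,b)^N$, a number $1<\Xi\le4^N$, and $\ell\ge2$ disjoint compact intervals $W_i\subset J$, such that $|G_{\bar w}'|<\Xi$ on each $W_i$ and each $G_{\bar w}(W_i)$ contains $J$ in its interior. From now on $N$ denotes the length of this word.

**Lemma 3.** *Every neighborhood of $x_+$ eventually covers $I=[c-c^2,c]$ under $f$. For every admissible $b$ there is a horseshoe.*

*Proof.* We have $f^2(x)-x=-(x^2+x-c)(x^2-x+1-c)$, which is negative on $[0,x_+)$. Hence a left neighborhood of $x_+$ grows under $f^2$ until it covers $[0,x_+]$. Its images then alternately contain $[x_+,c]$ and $[c-c^2,x_+]$. A two-sided neighborhood supplies both parities, which proves the first claim.

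Choose $c'$ with $\max(c,1.55)<c'<c+b$, and let $g(x)=c'-x^2$. This is the map with constant noise $c'-c$. Let $y$ be its positive fixed point and $I'=[c'-c'^2,c']$. The inequality $c'^3-2c'^2+2c'-2>0$ holds for $c'>1.55$, and it says that $-y$ is interior to $I'$.

By the first claim, small disjoint intervals about $y$ and $-y$ both eventually cover $I'$, which contains $J$ in its interior. By (A2), $g^2(J)\supset I'$. Pull the two intervals back into $J$ by $g^2$ and take $\Xi=4^N$. ∎

Fix a horseshoe. Call a block $w$ of $N$ noise values *regular* if $G_w(W_i)\supset J$ and $|G_w'|\le\Xi$ on $W_i$ for all $i$. All blocks near $\bar w$ are regular, so regularity has some probability $\varpi>0$. For any $0<\alpha<\varpi$, define
$$\Upsilon=\Xi^\alpha4^{N(1-\alpha)},\qquad s=\alpha\ln\ell/\ln\Upsilon>0. \tag{11}$$

Let $R_j$ count the regular blocks among the first $j$. Call a word of $n$ blocks *good* if $R_j\ge\alpha j-j_0$ for all $j\le n$. By the strong law of large numbers, we can fix $j_0$ so that this has probability at least $\frac12$ for every $n$.

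**Lemma 4.** *Let $\varepsilon=\Upsilon^{-n}$. Each good word $w$ of $n$ blocks has a probability density $h_w$ on $J$ such that, for all intervals $A$ and $B$,*
$$h_w\le C\varepsilon^{s-1}, \tag{12a}$$
$$\int_Bh_w\le C|B|^s\qquad\text{if }|B|\ge\varepsilon, \tag{12b}$$
$$\int_{B\cap G_w^{-1}A}h_w\le C\varepsilon^s|A|\qquad\text{if }|B|\le\varepsilon. \tag{12c}$$

*Proof.* Starting from $J$, we construct nested intervals. Those of generation $j$ are mapped exactly onto $J$ by the first $j$ blocks. At a regular block, each interval gets $\ell$ children, one passing through each $W_i$. At any other block it gets one child, which exists by (2).

Generation $j$ then has $\ell^{R_j}\ge\kappa\Upsilon^{sj}$ intervals. On each, the derivative of the first $j$ blocks is at most $\Xi^{R_j}4^{N(j-R_j)}\le C\Upsilon^j$ in modulus.

Two distinct intervals of generation $j$ lie in a last common ancestor, of some generation $i<j$. The first $i$ blocks send them into different members of $W_1,\dots,W_\ell$. The derivative bound on that ancestor shows that they are at distance at least $\kappa\Upsilon^{-j}$.

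Give each interval of generation $n$ the mass $\ell^{-R_n}$, distributed so that its image under $G_w$ is uniform on $J$. Explicitly, set $h_w=\ell^{-R_n}|G_w'|/|J|$ on a subset of the interval that $G_w$ maps bijectively onto $J$, and $h_w=0$ elsewhere. Taking leftmost choices makes the construction measurable in $w$.

The derivative bound gives (12a). An interval of length at most $\Upsilon^{-j}$ meets at most $C$ intervals of generation $j$, each of mass at most $C\Upsilon^{-sj}$. This gives (12b). With $j=n$ and the uniformity of the image, it gives (12c). ∎

We now show that the attractor charges these sets. Its state at time $-nN$ is
$$x(\theta)=y(\theta)+\eta(\theta),$$
where $\eta=\eta_{-nN}$ and $y=f(x^*_{-nN-1})$ depends only on earlier noise. No regularity of $y(\theta)$ will be used. If $w(\theta)$ is the word of the following $n$ blocks, then $\varphi(\theta)=G_{w(\theta)}(x(\theta))$. Define
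$$H(\theta)=\mathbf 1\{w(\theta)\text{ good}\}\ \mathbf 1\{|\eta(\theta)|\le b/2\}\ h_{w(\theta)}(x(\theta)).$$
Let $\tilde m$ be the image of $H\,d\theta/2\pi$ on the graph of $\varphi$. Put
$$X=\sum_Q\tilde m(Q),\qquad Y=\sum_Q\tilde m(Q)^2.$$

For fixed $\theta$, the word $w(\theta)$ is independent of $y(\theta)$ and $\eta(\theta)$. Since $J\subset f(M)$ and $\nu$ has full support, the density of $x(\theta)$ restricted to the event $|\eta(\theta)|\le b/2$ is bounded below on $J$. It is also at most $\max k$. Therefore
$$\kappa\le\mathbb EH(\theta)\le C. \tag{13}$$

Take two phases with $\tau=|\sin(\theta-\theta')|>0$. Let $\mathcal G$ be generated by $\zeta_{-nN}(\theta)$ and all the $u_i,v_i$ with $i\ne-nN$. Then $H(\theta)$, $\varphi(\theta)$, $y(\theta')$ and $w(\theta')$ are $\mathcal G$-measurable, while $\zeta_{-nN}(\theta')$ is conditionally normal with standard deviation $\tau$.

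The map $\Phi$ is Lipschitz, and $\Phi'\ge\kappa$ where $|\Phi|\le b/2$. So, on the event $|\eta(\theta')|\le b/2$, the conditional density of $x(\theta')$ is at most
$$C\tau^{-1}\exp[-\kappa(x-\bar x)^2/\tau^2]$$
for some $\mathcal G$-measurable $\bar x$. Cut the line into intervals of length $\tau$ and apply (12). This yields
$$\mathbb E[H(\theta')\mid\mathcal G]\le\begin{cases}C\tau^{s-1},&\tau\ge\varepsilon,\\ C\varepsilon^{s-1},&\tau\le\varepsilon,\end{cases} \tag{14}$$
and, for $\tau\le\varepsilon$,
$$\mathbb E\big[H(\theta')\mathbf 1\{|\varphi(\theta')-\varphi(\theta)|\le\varepsilon\}\mid\mathcal G\big]\le C\min(\varepsilon^{s-1},\ \varepsilon^{s+1}/\tau). \tag{15}$$

Multiply by $H(\theta)$, use (13), and integrate over the two phases. For $Y$, only pairs with $|\theta-\theta'|\le\varepsilon$ contribute. We obtain
$$\mathbb EX\ge\kappa,\qquad\mathbb EX^2\le C,\qquad\mathbb EY\le C\varepsilon^{1+s}\ln(1/\varepsilon).$$
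By the Paley–Zygmund and Markov inequalities, with a probability bounded below independently of $n$, we have both $X\ge\kappa$ and $Y\le C\varepsilon^{1+s}\ln(1/\varepsilon)$.

Hölder's inequality gives $\sum_Q\tilde m(Q)^q\ge X^{2-q}Y^{q-1}$, and (12a) gives $m\ge\kappa\varepsilon^{1-s}\tilde m$. On this event, therefore,
$$Z_q(\varepsilon)\ge\kappa\,\varepsilon^{\,2q-1-s}\,[\ln(1/\varepsilon)]^{q-1}.$$
With positive probability the event occurs for infinitely many $n$, and then $d_q\ge1+(s-q)/(1-q)$. Since $d_q$ is almost surely constant, (iii) is proved.

For (ii), fix an arc $\Theta$ and a nondegenerate closed interval $W\subset J$. Let $E$ be the event $m(\Theta\times W)>0$. Condition on the pairs $(u_i,v_i)$ at the last $l$ times $i\le0$. By (2), for each $\theta$ the last $l$ maps send some interval $J_\theta\subset J$ of length at least $4^{-l}|W|$ into $W$.

Repeat the construction with the $n$ blocks preceding these $l$ steps. Restrict $\theta$ to $\Theta$, and make the final image in Lemma 4 uniform on $J_\theta$ instead of $J$. Estimates (12b) and (13) are unchanged, while the constant in (12a) becomes $C_l$. Conditionally, $\mathbb EX\ge\kappa|\Theta|$ and $\mathbb EX^2\le C+C_l\varepsilon^s$. Moreover, $X>0$ implies $E$.

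Letting $n\to\infty$ shows that the conditional probability of $E$ has a positive lower bound independent of $l$. By Lévy's zero–one law, these conditional probabilities converge to $\mathbf 1_E$ as $l\to\infty$. Hence $\mathbb P(E)=1$. A countable family of rectangles gives (ii), and Theorem 1 is proved.

We turn to weak noise in a periodic window and use three classical facts.

- The attracting cycle attracts the critical point, and $K$ is a compact, locally maximal, uniformly expanding set with $\Delta<1$ [15].
- For a nonempty compact forward invariant subset of $K$, the pressure of $-t\ln|f'|$ is strictly decreasing in $t$ and vanishes at the Hausdorff dimension of the subset. This is Bowen's formula [16].
- If $c$ is primary, the nonwandering set consists of $x_-$, the cycle, and one transitive Cantor repeller of positive entropy containing $x_+$ [15].

Preimages of $x_+$ are dense in that Cantor repeller, and the pressure of $K$ is determined by its nonwandering part. Thus $\Delta_0=\Delta>0$ for primary $c$.

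The next lemma is related to the stability of pressure under conditioned noise [17]. It must also account for the cycle and for large kicks.

**Lemma 5.** *If $0<p<1-\Delta$, then $\Lambda(p)<0$ for all sufficiently small $D$.*

*Proof.* We first find $\delta>0$, $\rho<1$ and $C$ such that
$$\int_M\prod_{j=0}^{n-1}|f'(x_j)|^p\,dx_0\le C\rho^n\qquad\text{whenever }|\eta_1|,\dots,|\eta_{n-1}|\le\delta. \tag{16}$$

Let $U$ be a small compact neighborhood of $K$ that avoids the critical point and the cycle. For a given noise sequence, define
$$S_n=\sup_y\sum\ \prod_{j=0}^{n-1}|f'(x_j)|^{p-1},$$
where the sum runs over orbits with $x_0,\dots,x_{n-1}\in U$ and $x_n=y$.

For zero noise these orbits are uniformly separated and are shadowed by orbits in $K$. Bounded distortion and Bowen's formula give $S_n\to0$, since $1-p>\Delta$. Fix $n_1$ with $S_{n_1}<\frac12$. This inequality persists for small noise, because $U$ is compact and $f'\neq0$ on it. Submultiplicativity then makes $S_n$ decay exponentially, uniformly over $\delta$-small noise. By the change of variables $x_0\mapsto x_n$, the orbits staying in $U$ for $n$ steps contribute at most $|M|S_n$ to (16).

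The closure of $M\setminus U$ is a compact subset of the basin of the cycle. For small $\delta$, once an orbit is outside $U$, its derivative over the next $i$ steps is therefore at most $Ce^{-\kappa i}$. Summing over the first exit time from $U$ proves (16).

Now put $\sigma=\sup_{|t|>\delta}k(t)$, which tends to $0$ with $D$. Split the orbit $x_1,\dots,x_n$ at the times $j\ge2$ with $|\eta_j|>\delta$. Given the past, the density of $x_j$ restricted to this event is at most $\sigma$. Applying (16) to each piece gives
$$\mathbb E\prod_{j=1}^n|f'(x_j)|^p\le(\max k)\sum_{i=0}^{n-1}\binom{n-1}{i}\sigma^iC^{i+1}\rho^n=C(\max k)\,\rho^n(1+C\sigma)^{n-1}.$$
Here $C$ and $\rho$ do not depend on $D$. Hence $\Lambda(p)\le\ln[\rho(1+C\sigma)]<0$ for small $D$. ∎

Lemmas 2 and 5 give $\lambda<0$ for small $D$ and $\liminf_{D\to0}\gamma\ge1-\Delta$. With (4), this proves the upper bound in (5).

**Lemma 6.** *If $0<t<\Delta_0$, there is a horseshoe with $\bar w=0$ and $\ell\ge\Xi^t$.*

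*Proof.* The pressure of $-t\ln|f'|$ on $K_0$ is positive. The only ergodic measure on $K$ not carried by $I$ sits at $x_-$, and it contributes negative pressure. So the pressure on $K_0\cap I$ is positive too. This set is interior to $I$, because the endpoints of $I$ lie on the critical orbit.

For a small $r>0$ and arbitrarily large $n$, there is thus an $(n,r)$-separated subset of $K_0\cap I$ with $\sum|(f^n)'|^{-t}\ge e^{2\kappa n}$. Sort these derivatives into $O(n)$ dyadic ranges. Some range $[\Xi_0,2\Xi_0]$ contains $\ell\ge e^{\kappa n}\Xi_0^t$ points.

For each such point $x$, pull back along its orbit an interval of a small fixed radius about $f^n(x)$. Uniform expansion makes the resulting intervals disjoint subsets of $I$. Bounded distortion gives $|(f^n)'|\le C\Xi_0$ on them.

Every interval centered in $K_0$ contains a preimage of $x_+$. By Lemma 3 and compactness, intervals of the fixed radius cover $I$ within a fixed number of further steps. The interior of $I$ contains $J$.

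Finally, pull the $\ell$ intervals back into $J$, using $f^2(J)\supset I$. This gives a horseshoe with $\Xi\le C\Xi_0$. For large $n$ we have $\ell\ge\Xi^t$. ∎

For this horseshoe, $\varpi\to1$ as $D\to0$. We may therefore let $\alpha\to1$ in (11), so that $s\to\ln\ell/\ln\Xi\ge t$. Letting $t\uparrow\Delta_0$ in (4) gives the lower bound in (5); the case $\Delta_0=0$ follows from $d_q\ge1$. Theorem 2 is proved.

The mechanism proposed in Ref. [4] is thus present in every window, and the theorems describe it as follows.

(i) Almost every snapshot has noninteger Rényi dimensions throughout the nonchaotic regime, for any noise law of the stated class. This includes the uniform noise of Refs. [8, 9] whenever its bound is admissible.

(ii) With Gaussian noise and a fixed admissible cutoff, there is no lower threshold of noise intensity.

(iii) In a primary window, the limiting spectrum depends only on the dimension of the saddle. It decreases from $1+\Delta$ at $q=0^+$ to $1$ at $q=\Delta$, where it has a corner.

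(iv) The information dimension is an integer. It is 1 for $m$, 1 for the stationary law $\nu$, and 0 for a snapshot at fixed phase. The fractional information dimension reported for the logistic map in Ref. [4] is therefore not the small-scale limit for any of these measures.

Several questions remain open. We have determined upper Rényi dimensions, with $\varepsilon\to0$ taken before $D\to0$. We have not shown that the limit in $\varepsilon$ exists, or computed it at fixed $D$. For nested windows with $\Delta_0<\Delta$, Eq. (5) gives only bounds. The proofs are one-dimensional and do not cover the Duffing oscillator of Ref. [4]. Equation (6) could be tested by driving an ensemble of maps with the phase-shifted signals (3).

---

[1] C. Grebogi, E. Ott, S. Pelikan and J. A. Yorke, Physica D **13**, 261 (1984).

[2] M. Ding, C. Grebogi and E. Ott, Phys. Lett. A **137**, 167 (1989).

[3] M. Gröger and T. Jäger, Commun. Math. Phys. **320**, 101 (2013); G. Fuhrmann, M. Gröger and T. Jäger, Ergodic Theory Dynam. Systems **38**, 2989 (2018).

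[4] X. Wang, M. Zhan, C.-H. Lai and Y.-C. Lai, *Strange nonchaotic attractors in noise driven systems*, arXiv preprint (2003); Phys. Rev. Lett. **92**, 074102 (2004).

[5] Z. Liu, Y.-C. Lai, L. Billings and I. B. Schwartz, Phys. Rev. Lett. **88**, 124101 (2002).

[6] Y. Le Jan, Ann. Inst. H. Poincaré Probab. Statist. **23**, 111 (1987).

[7] J. Newman, Ergodic Theory Dynam. Systems **38**, 1857 (2018).

[8] Y. Sato, T. S. Doan, J. S. W. Lamb and M. Rasmussen, arXiv:1811.03994.

[9] B. Bassols-Cornudella and J. S. W. Lamb, arXiv:2308.07116.

[10] P. H. Baxendale and D. W. Stroock, Probab. Theory Related Fields **80**, 169 (1988).

[11] V. P. H. Goverse, A. J. Homburg and J. S. W. Lamb, arXiv:2503.08244.

[12] A. S. Pikovsky, Phys. Lett. A **165**, 33 (1992).

[13] F. J. Romeiras, C. Grebogi and E. Ott, Phys. Rev. A **41**, 784 (1990).

[14] J. M. Marstrand, Proc. London Math. Soc. (3) **4**, 257 (1954); R. Kaufman, Mathematika **15**, 153 (1968).

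[15] W. de Melo and S. van Strien, *One-Dimensional Dynamics* (Springer, 1993), Chaps. II and III; L. Jonker and D. Rand, Invent. Math. **62**, 347 (1981).

[16] D. Ruelle, Ergodic Theory Dynam. Systems **2**, 99 (1982); D. Gatzouras and Y. Peres, *ibid.* **17**, 147 (1997).

[17] B. Bassols-Cornudella, M. M. Castro and J. S. W. Lamb, *Conditioned stochastic stability of equilibrium states on uniformly expanding repellers*, arXiv preprint (2024).
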